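\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Sharp Log-Concavity on Horoconvex Domains]
{Sharp Log-Concavity of the First Eigenfunction on Horoconvex Domains in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15, 35B50; Secondary 58J50}
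\keywords{First Dirichlet eigenfunction, log-concavity, horoconvexity, Killing field, two-point maximum principle}

\begin{document}
\begin{abstract}
Let $\psi_1$ be the first Dirichlet eigenfunction of a bounded smooth horoconvex domain of diameter $D$ in $\HH^n$. For $n=2$ we prove
\[
 \Hess(-\log\psi_1)\ge\frac{\pi^2}{D^2}\,g
\]
for every $D$. This is the Euclidean bound of Andrews and Clutterbuck, and the constant is optimal. For $n\ge3$ we prove the same bound when $D\le1$ and when $D$ is large, and a bound $c_n/D^2$ for all $D$; as $D\to\infty$ the best constant tends to $4\pi^2$. The main tool is a two-point maximum principle along the orbits of translation Killing fields, in which the axis of the field is one of the variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\HH^n$, $n\ge2$, be a bounded smooth domain of diameter $D$. Let $\lambda$ be its first Dirichlet eigenvalue, let $\psi_1>0$ be the corresponding eigenfunction, and put $u=-\log\psi_1$.

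For a convex Euclidean domain $u$ is convex, by Brascamp and Lieb \cite{BL}. Andrews and Clutterbuck \cite{AC} found the sharp form of this fact:
\begin{equation}\label{eq:AC}
 \Bigl\langle\nabla u(y)-\nabla u(x),\frac{y-x}{|y-x|}\Bigr\rangle
 \ge\frac{2\pi}{D}\tan\frac{\pi|y-x|}{2D}.
\end{equation}
In particular $\Hess u\ge\pi^2/D^2$. Spherical counterparts are due to Lee and Wang \cite{LW} and to Seto, Wang and Wei \cite{SWW}. In $\HH^2$, Shih \cite{Shih} showed that convexity of $\Om$ does not imply convexity of $u$, so a stronger hypothesis is needed.

\begin{definition}
A bounded smooth domain in $\HH^n$ is \emph{horoconvex} if each boundary point lies on the boundary of a horoball containing the domain. Equivalently, all principal curvatures of the boundary are at least $1$. It is \emph{strictly horoconvex} if they exceed $1$.
\end{definition}

Wei and Xiao \cite{WX} proved $\Hess u\ge|\nabla u|g$ on horoconvex domains of diameter at most a dimensional constant. Dai, Ennis, Nguyen and Wei \cite{DENW} proved $\Hess u>0$ on all horoconvex domains in $\HH^2$, using Killing fields and nodal sets. Zhang and Zhou \cite{ZZ} then obtained $\Hess u>0$ in every dimension. None of these theorems gives a positive lower bound in terms of the diameter. Our first result gives the optimal bound of order $D^{-2}$ in the plane.

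\begin{theorem}\label{thm:main}
Let $\Om\subset\HH^2$ be a bounded smooth horoconvex domain of diameter $D$. Then
\[
 \Hess(-\log\psi_1)\ge\frac{\pi^2}{D^2}\,g\qquad\text{throughout }\Om.
\]
The constant $\pi^2$ cannot be increased.
\end{theorem}

The second result extends the whole of \eqref{eq:AC}, in every dimension. By a \emph{translation field} we mean a Killing field $K$ that generates translation at unit speed along a geodesic, its axis. The other orbits of $K$ are hypercycles.

\begin{theorem}\label{thm:two}
Let $\Om\subset\HH^n$ be a bounded smooth horoconvex domain. Assume $\lambda\ge3/4$ if $n=2$, and $\lambda\ge n^2$ if $n\ge3$; this holds whenever $D\le1$. If $K$ is any translation field, $\tau>0$, and $x$ and $y=e^{\tau K}x$ lie in $\Om$, then
\begin{equation}\label{eq:two}
 Ku(y)-Ku(x)\ge\frac{2\pi}{D}\tan\frac{\pi\tau}{2D}.
\end{equation}
In particular $\Hess u\ge(\pi^2/D^2)g$, and $\pi^2$ is optimal in every dimension.
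\end{theorem}

When the axis passes through $x$ and $y$, \eqref{eq:two} is exactly \eqref{eq:AC}. The third result covers the remaining domains in higher dimensions. Let $\mathfrak h(\Om)$ be the infimum over $\Om$ of the least eigenvalue of $\Hess u$.

\begin{theorem}\label{thm:large}
Let $n\ge3$. There is $c_n>0$ such that $\mathfrak h(\Om)\ge c_n/D^2$ for every bounded smooth horoconvex $\Om\subset\HH^n$. Moreover $D^2\mathfrak h(\Om)\to4\pi^2$ as $D\to\infty$, uniformly over such domains.
\end{theorem}

\paragraph{\it Proof strategy for Theorems \ref{thm:main} and \ref{thm:two}.}
We use the two-point method of \cite{AC}. Along geodesic chords, negative curvature produces an error of size $\lambda$ with the wrong sign. Along the orbits of a Killing field this error is absent, because $Ku$ solves a linear equation in which $\lambda$ does not appear. General Killing fields were brought to this problem in \cite{DENW}. A smaller error remains, and we absorb it by moving the axis. The argument requires $u$ to be convex along hypercycles. We obtain this from a constant rank argument, in the tradition of \cite{CF}, for a modification of the tensor of \cite{WX}. In the plane the same tensor, with a separate estimate near the critical point, also settles the case $\lambda\le3/4$.
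\medskip

\paragraph{\it Proof strategy for Theorem \ref{thm:large}.}
In a large horoconvex domain $u$ is nearly radial, and its Hessian can be computed up to exponentially small errors. Near the center and near the boundary we use compactness and an inequality from \cite{ZZ}.
\medskip

Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:tensor} proves the tensor inequality, Section \ref{sec:two} the two-point inequality, Section \ref{sec:plane} Theorem \ref{thm:main}, and Section \ref{sec:large} Theorem \ref{thm:large}.

\begin{remark}
For $n\ge3$ the bound $\pi^2/D^2$ is thus proved for $D\le1$ and for $D\ge D_1(n)$. In between we obtain only $c_n/D^2$. The constants $c_n$ and $D_1(n)$ are not explicit, and we do not know whether $c_n=\pi^2$ is admissible.
\end{remark}

\section{Identities and eigenvalue bounds}\label{sec:prelim}

We write
\begin{gather*}
 m=n-1,\qquad \delta=\lambda-m^2/4,\qquad \mu=\pi^2/D^2,\\
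 p=\nabla u,\quad G=|p|,\quad \nu=p/G,\quad A=\Hess u,\quad L=\Delta-2\nabla_p.
\end{gather*}
The eigenvalue equation and the Ricci identities give
\begin{gather}
 \tr A=\lambda+G^2,\qquad \nabla_lA_{ij}-\nabla_jA_{il}=p_l\delta_{ij}-p_j\delta_{il},\label{eq:basic}\\
 Lp=-mp,\qquad LA=2A^2+2p\otimes p+2\lambda g-2nA.\label{eq:LA}
\end{gather}
For a Killing field $Y$ we have $L(Yu)=0$ and $L(Y^2u)=2|\nabla Yu|^2$.

Use the Poincar\'e ball with $0\in\Om$. For $0<t<1$ the Euclidean dilate $t\Om\subset\Om$ is strictly horoconvex, since the dilation takes horoballs to geodesic balls. Its eigenvalue is at least $\lambda$ and its diameter is at most $D$. Letting $t\to1$, we see that it suffices to prove the inequalities of Theorems \ref{thm:main} and \ref{thm:two} for strictly horoconvex domains.

\begin{lemma}\label{lem:eig}
If $n\ge3$, then $\delta\ge4\mu$, and $D\le1$ implies $\lambda\ge n^2$. If $n=2$, then $\delta\ge\frac73\mu$, and $\delta\le\frac12$ implies $\mu\le0.385\,\delta$.
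\end{lemma}

\begin{proof}
By the Faber--Krahn and isodiametric inequalities \cite{Chavel,BS}, $\delta\ge\delta(B_R)$ with $R=D/2$. Multiplying radial functions by $\sinh^{m/2}r$ shows that $\delta(B_R)$ is the first eigenvalue of
\begin{equation}\label{eq:radial}
 -\frac{d^2}{dr^2}+\frac{m(m-2)}{4\sinh^2r}\qquad\text{on }(0,R).
\end{equation}
For $n\ge3$ this gives $\delta\ge\pi^2/R^2$. If also $D\le1$, it gives $\lambda\ge\frac14m^2+\frac9{10}m(m-2)+39\ge n^2$.

For $n=2$, $\delta(B_R)$ is the first eigenvalue of $-\Delta+V$ on the Euclidean disk of radius $R$, where
\[
 V=\frac1{4r^2}-\frac1{4\sinh^2r}=\frac12\sum_{l\ge1}\frac{l^2\pi^2-r^2}{(l^2\pi^2+r^2)^2}\in\Bigl(0,\frac1{12}\Bigr].
\]
Hence $\delta\ge j^2/R^2\ge\frac73\mu$, where $j^2=5.7831\ldots$ and $j$ is the first zero of $J_0$.

Take $R^2=12.82$. The disk has first eigenvalue greater than $0.4511$, and the gap to its next radial eigenvalue exceeds $1.9$. With respect to the squared ground state, the mean of $r^2$ is $R^2(1-2/j^2)/3<2.8$. The series shows that $V$ is a decreasing convex function of $r^2$ on this disk. So its mean exceeds $V(\sqrt{2.8})>0.051$, and its standard deviation is at most $1/24$. Splitting a radial test function into a multiple of the ground state and its orthogonal complement gives
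\[
 \delta(B_R)>0.4511+0.051-\frac{(1/24)^2}{1.9-1/12}>\frac12 .
\]
Rescaling to the unit disk shows that $R^2\delta(B_R)$ increases with $R$. Thus $\delta\le\frac12$ forces $(D/2)^2\ge12.82$ and $\delta(D/2)^2\ge6.41$. Finally $\pi^2/(4\cdot6.41)<0.385$.
\end{proof}

\section{A tensor inequality}\label{sec:tensor}

Put $P(G)=\lambda+G^2-mG=\delta+(G-m/2)^2$. For $n\ge3$ let $\alpha(G)=G$. For $n=2$ define $\alpha(G)$ by
\begin{equation}\label{eq:alpha}
 \frac1\alpha=\frac1P+\frac1\gamma,\qquad
 \gamma=\frac G2+\beta G^2,\qquad \beta=\min\Bigl\{\frac43,\frac1\lambda\Bigr\}.
\end{equation}
In that case
\begin{equation}\label{eq:half}
 \alpha\ge\frac G2\iff\Bigl(G-\frac34\Bigr)^2+\lambda\ge\frac9{16}+\frac1{4\beta},
\end{equation}
and this holds for all $G$ if $\lambda\ge3/4$. With $k=(G-\alpha)/G^2$, set
\[
 W=A-G(g-\nu\otimes\nu)-\alpha\,\nu\otimes\nu=A-Gg+k\,p\otimes p .
\]
This tensor is continuous, and equals $A$ where $G=0$. Its trace is $\eps(G)=P-\alpha$, which is positive under the hypotheses of the next proposition.

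\begin{proposition}\label{prop:W}
Let $\Om$ be strictly horoconvex, and suppose that $n=2$ or $\lambda\ge n^2$. Then $W>0$ in $\Om$.
\end{proposition}

In this section primes denote derivatives in $G$. We put $k_1=G^2k'$ and $k_2=G^2k''$.

\begin{lemma}\label{lem:Q}
Suppose that at a point with $G>0$ a unit vector $v$ satisfies $Wv=0$ and $(\nabla W)(v,v)=0$. Put $c=\langle v,\nu\rangle$, $J=1-k_1c^2$ and $w=W(\nu,\nu)$. Then $v$ extends to a vector field $V$ such that $L(W(V,V))$ equals, at that point,
\begin{align*}
 Q={}&-\frac JG\bigl(|W|^2-|W\nu|^2\bigr)-\frac{2c^2}{\eps}(k_1w+kG\eps+\alpha\eps')^2\\
 &+c^2\bigl\{\alpha^2\eps''+2k_1\eps+k_2|W\nu|^2+w(2Jk_1+2k_2\alpha-4kk_1G)\bigr\}.
\end{align*}
\end{lemma}

\begin{proof}
We have $Av=Gv+(\alpha-G)c\nu$, $\nabla G=A\nu=W\nu+\alpha\nu$, and
\[
 LG=\frac{|A|^2-|A\nu|^2}{G}-mG=\frac{|W|^2-|W\nu|^2}{G}+2(\eps-w).
\]
With $s=Gc$, \eqref{eq:LA} gives
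\begin{align*}
 (LW)(v,v)&=2(1+k)|Av|^2+2s^2+2\lambda-2nA(v,v)-J\,LG\\
 &\qquad+k''s^2|A\nu|^2+4k's\langle A\nu,Av\rangle-2mks^2\\
 &=2\eps-J\,LG+c^2\bigl\{\alpha^2\eps''+k_2|W\nu|^2+w(2k_2\alpha-4kk_1G)\bigr\},
\end{align*}
where we used $\eps''=2+2k+4k'G+k''G^2$. From \eqref{eq:basic},
\[
 (\dv W)(v)=c(k_1w+kG\eps+\alpha\eps'),\qquad
 (\nabla_vW)(v,\nu)-(\nabla_\nu W)(v,v)=Jw .
\]
Choose $V$ with $\nabla_XV=tX-J\langle X,v\rangle\nu$ at the point. Then
\[
 L(W(V,V))=(LW)(v,v)+4t(\dv W)(v)+2t^2\eps-2J^2w .
\]
Take $t=-(\dv W)(v)/\eps$.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $n=2$ or $\lambda\ge n^2$. If $W\ge0$, $Wv=0$ and $\tr W=\eps$, then $Q\le0$.
\end{lemma}

\begin{proof}
First let $n\ge3$, so that $k=0$. Since $|W|^2-|W\nu|^2\ge c^2|W|^2\ge c^2\eps^2/m$, we need $\eps^3\ge2mG^3(\eps-\eps'^2)$. Put $\ell^2=4\lambda-n^2\ge3n^2$ and $G=n/2+y\ell/\sqrt{12}$. Then
\[
 \eps=\frac{\ell^2(3+y^2)}{12},\quad \eps-\eps'^2=\frac{\ell^2(1-y^2)}4,\quad
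 G\le\frac{\ell(1+y)}{\sqrt{12}},\quad m\le\frac\ell{\sqrt3}.
\]
It suffices to show $(3+y^2)^3\ge12(1+y)^3(1-y^2)$ for $|y|\le1$. This follows from the AM--GM inequality for $\frac32(1+y)^2$, $2(1+y)$ and $4(1-y^2)$, whose sum is at most $3(3+y^2)$.

Now let $n=2$ and $y=1-c^2$. Then $w=\eps y$, $|W\nu|^2=\eps^2y$ and $|W|^2=\eps^2$. Thus $Q=-c^2\eps\,C(y)$, where
\begin{align*}
 C(y)={}&\frac{J\eps}G-\frac{\alpha^2\eps''}\eps-2k_1-y\bigl(k_2(\eps+2\alpha)+2Jk_1-4kk_1G\bigr)\\
 &+2\Bigl(k_1y+kG+\frac{\alpha\eps'}\eps\Bigr)^2 .
\end{align*}
As $J=1-k_1+k_1y$, the function $C$ is affine in $y$. Differentiating $\gamma/G^2=1/G-k+(1-kG)^2/\eps$ twice shows that
\[
 C(1)=\eps G^2\Bigl(\frac\gamma{G^2}-\frac1{2G}\Bigr)''=0 .
\]
It remains to prove $C(0)\ge0$. Put $\theta=\gamma/(P+\gamma)$. Then $\alpha=(1-\theta)\gamma$, $\eps=(1-\theta)P$, and
\begin{gather*}
 \alpha'=\theta^2P'+(1-\theta)^2\gamma',\qquad k_1=2\alpha/G-1-\alpha',\\
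 \eps''=\frac{2(\theta P'-(1-\theta)\gamma')^2}{P+\gamma}+4(1-\theta)-2(1+\beta)(1-\theta)^2 .
\end{gather*}
Substitution gives $\theta C(0)=T_1+T_2+T_3$, where
\begin{gather*}
 T_1=\tfrac34(1-\theta^2)^2,\qquad T_3=4G^2\theta^2X(2+\theta+3X),\\
 T_2=G(1+\theta)\bigl[\tfrac32\beta(1-\theta)^2(1-3\theta)+2\theta^2(2-3\theta)\bigr],\\
 X=\theta-\beta(1-\theta)=\frac{(\frac12+\beta)G-\beta\lambda}{P+\gamma}.
\end{gather*}
Since $\beta\le\frac43$, we have $X\ge(7\theta-4)/3$. For the same reason $T_2\ge0$ if $\theta\le\frac12$, and
\[
 T_2\ge-2G(1+\theta)(2\theta-1)\bigl(1-3\theta(1-\theta)\bigr)\qquad\text{if }\theta\ge\tfrac12 .
\]

Suppose $X\le0$. Then $G\le2/(1+2\beta)$ and $\theta\le\beta/(1+\beta)\le\frac47$, so $G\theta\le0.35$. If $\theta\le\frac12$, then $T_1\ge0.42$ and $T_3\ge-0.49(2+\theta)^2/12\ge-0.26$. If $\theta>\frac12$, then $\beta>1$, $G\le\frac23$ and $X\ge-\frac16$. In that case $T_1\ge0.34$, $T_2\ge-0.08$ and $T_3\ge-0.21$.

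Suppose $X>0$. For $\theta\le\frac12$ all three terms are nonnegative. Three ranges remain.

For $\frac12\le\theta\le\frac35$ we have $T_1\ge0.3$ and $T_2\ge-G/5$, which suffices if $G\le\frac32$. If $G\ge\frac32$, then $GX\ge\frac15$. Indeed $X\ge\frac14$ when $\beta\le\frac12$, and $GX\ge((\frac12+\beta)G-1)/(1+2\beta G)\ge\frac15$ when $\beta\ge\frac12$. Hence $T_3\ge G/2$.

For $\theta\ge\frac35$ we have
\[
 T_3\ge\tfrac83G^2\theta^2(7\theta-4)(4\theta-1)\ge16G^2\theta^2(2\theta-1)^2 .
\]
If $\theta\le\frac45$, then $\theta(1-\theta)>1/(3+2\sqrt3)$, which gives $2\sqrt{T_1T_3}\ge-T_2$.

If $\theta\ge\frac45$, then $(G-\frac12)^2\le P\le\gamma/4$, so $G\ge\frac14$. Now $T_3\ge-T_2$ follows from the inequalities
\begin{gather*}
 (1+\theta)\bigl(1-3\theta(1-\theta)\bigr)\le\theta(3\theta-1),\\
 7\theta-4\ge\tfrac83(2\theta-1),\qquad\theta(4\theta-1)\ge\tfrac98(3\theta-1),
\end{gather*}
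which hold on $[\frac45,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
We have
\begin{equation}\label{eq:collar}
 \psi_1W=-\Hess\psi_1-|\nabla\psi_1|g+(1+k)\frac{d\psi_1\otimes d\psi_1}{\psi_1},
\end{equation}
and $k$ tends to $0$ or to $-\beta/(1+\beta)$ as $G\to\infty$. By strict horoconvexity and Hopf's lemma, the first two terms on the right form a positive definite tensor on $T\partial\Om$. Hence $W>0$ in a collar of $\partial\Om$. The collar can be chosen locally uniformly along the family $t\Om$, $0<t\le1$.

We claim that $W\ge0$ implies $W>0$. Suppose first that $Wv=0$ at a point where $G=0$. Near that point $A\ge\frac13Gg$. Choose $e$ with $Ae\ne0$, and extend $v$ in parallel along the geodesic in direction $e$, with arclength $s$. Then $A(v,v)$ is smooth, vanishes at $s=0$, and is bounded below by a positive multiple of $|s|$. This is impossible.

So the least eigenvalue $\omega$ of $W$ can vanish only where $G>0$. At each point near such a zero, take a unit eigenvector $v$ for $\omega$ and extend it as in Lemma \ref{lem:Q}. Then $F=W(V,V)/|V|^2$ touches $\omega$ from above. The identities in that lemma hold with errors $O(\omega+|\nabla F|)$, so Lemma \ref{lem:sign} gives $LF\le C(\omega+|\nabla F|)$ at the point. By Calabi's strong maximum principle \cite{Calabi}, the zero set of $\omega$ is open. It is also closed and misses the collar, so it is empty. This proves the claim.

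The set of $t$ for which $W>0$ on $t\Om$ is therefore open and closed in $(0,1]$. To see that it is nonempty, pull back to $\Om$ and use the metrics $g_t=4|dx|^2/(1-t^2|x|^2)^2$. For small $t$,
\[
 W\ge\Hess_{g_t}u-t|\nabla u|_{g_t}\,g_t-\lambda(t\Om)^{-1}du\otimes du .
\]
The right side is positive in a uniform collar, as in \eqref{eq:collar}. On compact sets it converges to the Hessian for the Euclidean eigenfunction of $\Om$, which is positive by \eqref{eq:AC}.
\end{proof}

\section{A two-point inequality along Killing orbits}\label{sec:two}

In this section $\Om$ is strictly horoconvex and satisfies the hypothesis of Theorem \ref{thm:two}. Given a translation field $K$, parametrize the hyperboloid by
\[
 (N\cosh\sigma,\;N\sinh\sigma,\;z),\qquad z\in\mathbb R^m,\quad N=\sqrt{1+|z|^2}=\cosh r,
\]
so that $K=\partial_\sigma$ and $r$ is the distance to the axis. Put $f=Ku$, $\kappa=\tanh r$ and $w=1-\kappa^2$. An \emph{arc} is a piece of an orbit from $x\in\Om$ to $y=e^{\tau K}x\in\Om$, with $\tau>0$. For a function $F$ we write $[F]=F(y)-F(x)$ and $\bar F=\frac12(F(x)+F(y))$.

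Let $e=K/N$ and $c=\langle e,\nu\rangle$. By Proposition \ref{prop:W} and \eqref{eq:half}, $A(e,e)>G(1-c^2/2)\ge G\sqrt{1-c^2}$. Hence
\begin{equation}\label{eq:mono}
 Kf=N^2\bigl(A(e,e)-\kappa\,\partial_ru\bigr)>0 .
\end{equation}

Fix $\mu'>0$ and $\eta>0$ with $\mu'+\eta D<\mu$. Let $\Phi$ solve $\Phi'(s)=\mu'+\eta s+\Phi(s)^2/4$ with $\Phi(0)=0$. It is finite, increasing and convex on $[0,D]$. We shall prove that $[f]\ge\Phi(\tau)$ on every arc. Letting $\eta\to0$ and $\mu'\to\mu$ then gives \eqref{eq:two}.

\begin{lemma}\label{lem:touch}
If $[f]<\Phi(\tau)$ on some arc, then there is $\tau_0>0$ such that, with $\phi(\tau)=\Phi(\tau-\tau_0)$, the function $Z=[f]-\phi(\tau)$ has a local minimum $0$ at an arc with $\tau>\tau_0$. The minimum is taken over all arcs of all translation fields.
\end{lemma}

\begin{proof}
The orbits have curvature less than $1$. As in \cite{DENW}, the restriction of a Busemann function to an orbit therefore has positive second derivative at any critical point. So a piece of an orbit with endpoints in $\overline\Om$ has its interior in $\Om$, and it is transverse to $\partial\Om$ at any endpoint on $\partial\Om$. In particular $[f]>0$, by \eqref{eq:mono}.

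Let $\tau_0>0$ be the supremum of $\tau-\Phi^{-1}([f])$ over the arcs with $[f]\le\Phi(\tau)$. Along a maximizing sequence $\tau$ stays away from $0$. Since $N\sinh(\tau/2)=\sinh(\frac12\dist(x,y))$, the distance $r$ stays bounded, and a subsequence of the arcs converges. If $y$ tended to $\partial\Om$, transversality would give $f(y)\to+\infty$, while $f(x)$ is at most the value of $f$ at the midpoint of the arc. This contradicts $[f]\le\Phi(D)$. The same applies to $x$, so the supremum is attained.
\end{proof}

We show that such an arc cannot exist. Place it at $\sigma=\pm\tau/2$, $z=(\sinh r,0,\dots,0)$, and set
\begin{gather*}
 S=\sinh\tfrac\tau2,\qquad C=\cosh\tfrac\tau2,\qquad t=S/C,\qquad h=\phi/(2t),\\
 \Gamma=\phi'+h,\qquad\Gamma_1=\phi'+(1-t^2)h,\qquad\hat\mu=\phi'-\phi^2/4 .
\end{gather*}
Primes now denote derivatives in $\tau$. We have
\begin{equation}\label{eq:phi}
 0<\hat\mu<\mu,\qquad\phi''>\phi\phi'/2,\qquad0<\phi\le\tau\phi'.
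\end{equation}
Let $E_i=N\partial_{z_i}$, $a_i=E_iu$ and $b_i=E_if$, and write $a=a_1$, $b=b_1$. With weights $w_1=1$ and $w_i=w$ for $i\ge2$, we have along the arc
\begin{equation}\label{eq:lap}
 \Delta=wK^2+\sum_iw_iE_i^2+m\kappa E_1,\qquad G^2=wf^2+\sum_iw_ia_i^2 .
\end{equation}
Finally put
\[
 \cB=4tb(\kappa\bar f-b),\qquad
 \cE=\lambda-w\hat\mu+w\bar f^2+\kappa^2\Gamma^2-m\Gamma+\tfrac14\sum_iw_i[a_i]^2 .
\]

\begin{lemma}\label{lem:var}
At the arc of Lemma \ref{lem:touch} we have $\cB>0$ and
\begin{gather}
 2\cE^2/m+8w\kappa^2\Gamma'^2<\kappa^2\Gamma_1w\bar f^2,\label{eq:I}\\
 4\bigl((2\Gamma-m)\bar f-\kappa b\bigr)^2<\kappa^2\bar f^2\bigl(\Gamma^2+t\cB+4\cE+2mw\Gamma\bigr).\label{eq:II}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: first variations.} Moving the endpoints with $K$ fixed gives $Kf(x)=Kf(y)=\phi'$ and $b_i(x)=b_i(y)$.

Fix $i$, and put $E=E_i$ and $\varkappa=z_i/N$. Then $[K,E]=0$ and $E\varkappa=1-\varkappa^2$. On the arc, $\varkappa=\kappa$ for $i=1$ and $\varkappa=0$ otherwise. If $j(\sigma)$ satisfies $\ddot\jmath=j$, then $Y=jE-\varkappa\dot\jmath K$ is a Killing field. Its commutator $\dot Y=[K,Y]=\dot\jmath E-\varkappa jK$ satisfies
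\[
 [K,\dot Y]=Y,\qquad[\dot Y,Y]=(j^2-\dot\jmath^2)K .
\]
Moving the axis and the arc by the flow of $Y$ gives $[KYu]=0$, where
\[
 KYu=\dot\jmath a_i+jb_i-\varkappa jf-\varkappa\dot\jmath\phi'.
\]
Taking $j=\cosh\sigma$ and $j=\sinh\sigma$ yields
\begin{equation}\label{eq:first}
 \bar a_i=\varkappa\Gamma,\qquad[a_i]=2t(\varkappa\bar f-b_i).
\end{equation}
In particular $2\sum w_ib_i[a_i]\le\cB$.

\smallskip
\emph{Step 2: second variations.} Combine the flow of $Y$ with the motion of each endpoint along $X=c_0E+c_1K$. Here $c_0$ is a constant common to both endpoints, and $c_1$ is the value of $\varkappa\dot\jmath$ at the endpoint. The total velocity of an endpoint is $\xi E$, where $\xi=c_0+j$, and $\tau$ has velocity $\varkappa[\dot\jmath]$. The second derivative of the endpoint value of $f$ is
\[
 (X^2K+2XKY+KY^2)u=\bigl((X+Y)^2+[X,Y]\bigr)f+2(X+Y)\dot Yu+[\dot Y,Y]u .
\]
Expanding, we find that the second derivative of $Z$ is
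\begin{equation}\label{eq:second}
\begin{split}
 &[\xi^2E^2f+2\xi\dot\jmath E^2u]+\varkappa b_i[\dot\jmath^2-2\xi j]-2(1-\varkappa^2)[\xi\dot\jmath\phi'+\xi jf]\\
 &\qquad+(1-2\varkappa^2)\phi'[j\dot\jmath]+(j^2-\dot\jmath^2)\phi-\varkappa^2[\dot\jmath]^2\phi''.
\end{split}
\end{equation}
We always take $\bar\xi=1$ when summing over $i$. Let $X_0$ be the variation that moves $y$ and $x$ with velocities $\pm\xi\sqrt w\,K$. It has second derivative $w([\xi^2K^2f]-4\phi'')$. Add to this the expressions \eqref{eq:second}, with weights $w_i$. The sum is nonnegative. We evaluate it using \eqref{eq:lap} and
\[
 \Delta f=2\Bigl(wf\phi'+\sum w_ia_ib_i\Bigr),\qquad
 U:=\sum w_iE_i^2u=\lambda+G^2-w\phi'-m\kappa a .
\]
By \eqref{eq:first}, $\bar U=\cE+mw\Gamma$ and $[U]=2w\bar f\phi+(2\Gamma-m)\kappa[a]$.

\smallskip
\emph{Step 3: proof of \eqref{eq:I}.} Take $j=\zeta\cosh\sigma$ and $\xi=1$ at both endpoints. The sum equals
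\begin{align*}
 &2w(\phi\phi'-2\phi'')+2\sum w_ib_i[a_i]+4S\cE\zeta\\
 &\qquad+\zeta^2\bigl(mw\Gamma_1\sinh\tau-\kappa^2(\phi'\sinh\tau-\phi)-4\kappa^2S^2\phi''\bigr).
\end{align*}
By \eqref{eq:phi}, it is strictly less than $\cB+4S\cE\zeta+\zeta^2mw\Gamma_1\sinh\tau$. Setting $\zeta=0$ gives $\cB>0$. Note also that $\cB\le t\kappa^2\bar f^2$.

Let $X_1$ be the variation with $i=1$, $j=\cosh\sigma$ and $\xi=0$. It bends the arc and fixes its endpoints to first order. By \eqref{eq:second}, $\Hess Z(X_1,X_1)\le w\Gamma_1\sinh\tau$. At nearby arcs $X_1Z=2S(\bar a-\kappa\Gamma)-\kappa CZ$. Since $X_0\bar a=0$,
\[
 \Hess Z(X_0,X_1)=-4\sqrt w\,S\kappa\Gamma'.
\]
Replace $X_0$ by $X_0+\zeta_1X_1$ in the sum, and minimize over $\zeta$ and $\zeta_1$. This gives
\[
 0<\cB-\frac{2t\cE^2}{mw\Gamma_1}-\frac{8t\kappa^2\Gamma'^2}{\Gamma_1},
\]
and \eqref{eq:I} follows.

\smallskip
\emph{Step 4: proof of \eqref{eq:II}.} Take $j=\vartheta\sinh\sigma/S$ and $c_0=1$, so that $\xi=1\pm\vartheta$. The constant term of the sum is less than $\cB$, as before. The coefficient of $\vartheta$ is
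\[
 8w\phi'\bar f+4(2\Gamma-m)\kappa b+\tfrac2t[U]-4\kappa b-4mw\bar f=4\bigl((2\Gamma-m)\bar f-\kappa b\bigr).
\]
The coefficient of $\vartheta^2$ is at most
\[
 2w\phi\phi'+\cB+\tfrac1t\bigl(4\cE+2(mw-\kappa^2)\Gamma_1\bigr).
\]
We have $2t\phi\phi'=4t^2h\phi'\le\Gamma^2$, $\Gamma_1\le\Gamma$ and $\cB\le t\kappa^2\bar f^2$. Thus \eqref{eq:II} follows by taking the discriminant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We show that the conclusions of Lemma \ref{lem:var} are inconsistent. Put $M=\lambda-\hat\mu$ and $F^2=w\bar f^2$. Since $\cB>0$, we have $\kappa\bar f\ne0$ and $|b|<\kappa|\bar f|$. By definition,
\begin{equation}\label{eq:Elow}
 \cE\ge M+F^2+\kappa^2\Gamma^2-m\Gamma .
\end{equation}

\emph{Case 1: $M\ge\frac34m^2$.} By Lemma \ref{lem:eig}, this includes all $n\ge3$. Replace $\Gamma,F,\cE$ by $\Gamma/m,F/m,\cE/m^2$, and put $\Theta=\Gamma-\frac34-\kappa^2\Gamma^2$. By \eqref{eq:I} and \eqref{eq:Elow},
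\[
 F^2-\Theta\le\cE\le\kappa|F|\sqrt{\Gamma/2}.
\]
Therefore
\[
 \Theta\ge-\kappa^2\Gamma/8,\qquad F^2\le2\Theta+\kappa^2\Gamma/2,\qquad\cE\le\Theta+\kappa^2\Gamma/2 .
\]
The first inequality reads $\kappa^2\Gamma(\Gamma-\frac18)\le\Gamma-\frac34$. It implies $\Gamma\ge\frac34$, $\kappa^2\le\frac12$ and $\kappa^2\le\frac32\Gamma-1$. Hence $2\Gamma-1-\kappa^2\ge\Gamma/2$ and $t\cB\le m^2F^2$. Dividing \eqref{eq:II} by $m^2\bar f^2$ now gives
\begin{align*}
 \Gamma^2&<\kappa^2(\Gamma^2+F^2+4\cE+2w\Gamma)\\
 &\le\kappa^2\bigl(\Gamma^2+8\Gamma-\tfrac92-6\kappa^2\Gamma^2+\tfrac12\kappa^2\Gamma\bigr)
 \le\Gamma^2\kappa^2\bigl(\tfrac{41}9-\tfrac{16}3\kappa^2\bigr)<\Gamma^2,
\end{align*}
a contradiction.

\smallskip
\emph{Case 2: $n=2$ and $M<\frac34$.} Lemma \ref{lem:eig} gives $M\ge\frac14+\frac43\hat\mu$. Thus $\hat\mu<\frac38$ and $M\ge2\hat\mu$. Also $M\ge\frac34-\hat\mu$, so $M\ge\frac12$.

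By \eqref{eq:I}, $\cE\le F^2-8w\Gamma'^2/\Gamma_1+\kappa^2\Gamma/8$. With \eqref{eq:Elow} this gives
\begin{equation}\label{eq:mix}
 \Gamma-M\ge w\,\frac{8\Gamma'^2}{\Gamma_1}+\kappa^2\,\Gamma\Bigl(\Gamma-\frac18\Bigr).
\end{equation}
In particular $\Gamma\ge M\ge\frac12$. Since $\Gamma(\Gamma-\frac18)>\Gamma-M$ and $w+\kappa^2=1$, it suffices to show that $8\Gamma'^2/\Gamma_1\ge\Gamma-M$.

By \eqref{eq:phi} and the series for $\operatorname{artanh}t$,
\begin{equation}\label{eq:h}
 (1-t^2)h=\frac\phi{\sinh\tau}\le\frac\tau{\sinh\tau}\,\phi'\le\Bigl(1-\frac23t^2\Bigr)\phi'.
\end{equation}
Hence $\Gamma_1\le2\phi'$ and
\[
 \Gamma'=\phi''+\frac{\phi'-(1-t^2)h}{2t}\ge t\phi'\Bigl(h+\frac13\Bigr).
\]
So it is enough to prove
\begin{equation}\label{eq:goal}
 4t^2\phi'\bigl(h+\tfrac13\bigr)^2\ge\Gamma-M .
\end{equation}
Recall that $\hat\mu=\phi'-t^2h^2$.

If $\phi'\ge\frac34h$, use $\Gamma-M\le\Gamma-2\hat\mu\le t^2(2h^2+h-\frac23\phi')$, which follows from \eqref{eq:h}. We then need $\phi'(4h^2+\frac83h+\frac{10}9)\ge2h^2+h$. For $h\ge\frac14$ this follows from $\phi'\ge\frac34h$. For $h\le\frac14$ it follows from $\phi'=\Gamma-h\ge h$.

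If $\phi'<\frac34h$, then \eqref{eq:h} forces $t^2\ge\frac12$. Use $\Gamma-M\le\Gamma+\hat\mu-\frac34\le2\phi'+h-\frac12h^2-\frac34$. We then need
\[
 2\phi'\bigl((h+\tfrac13)^2-1\bigr)+\tfrac12h^2-h+\tfrac34\ge0 .
\]
The left side is affine in $\phi'$ and positive at $\phi'=0$. At $\phi'=\frac34h$ it equals
\[
 \tfrac32h(h-\tfrac12)^2+3h^2-\tfrac{65}{24}h+\tfrac34>0 .
\]
This proves \eqref{eq:goal} and contradicts \eqref{eq:mix}.

Thus \eqref{eq:two} holds. Taking the axis through $x$ and letting $\tau\to0$ gives $A\ge\mu g$.

For optimality, consider the Euclidean box $(0,1)\times(0,s)^{n-1}$. At its center $D^2\partial_1^2u=\pi^2(1+ms^2)$. Approximate the box by smooth uniformly convex domains $U$, and place $tU$ in the Poincar\'e ball. For small $t$ this domain is horoconvex. The quantity $D^2\partial_1^2u$, taken in a unit direction, is scale invariant, and the rescaled eigenfunctions converge in $C^2_{\rm loc}$. Let $t\to0$, then let $U$ tend to the box, and then let $s\to0$.
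\end{proof}

\section{The sharp bound in the hyperbolic plane}\label{sec:plane}

Theorem \ref{thm:two} leaves the planar domains with $\delta\le\frac12$. For these, Proposition \ref{prop:W} is strong enough except near the critical point, where we need one more estimate.

\begin{lemma}\label{lem:cap}
Let $\Om\subset\HH^2$ be strictly horoconvex, with $\delta\le\frac12$. If $0<\Lambda\le0.385\,\delta$ and $\chi=1/(4\Lambda)$, then
\[
 W_\Lambda:=A-\Lambda g-\chi(G^2g-p\otimes p)>0\qquad\text{on }\{G\le2\Lambda\}.
\]
\end{lemma}

\begin{proof}
Here $\beta=\frac43$, so \eqref{eq:half} says that $\alpha\ge G/2$ when $(G-\frac34)^2\ge\frac12-\delta$. This holds for $G\le0.77\delta$, because $\frac1{16}-0.155\delta+0.59\delta^2>0$. Hence $W_\Lambda\ge W>0$ on $\{G=2\Lambda\}$.

The sets $\{G\le2\Lambda\}$ are compact and $A>0$, so the lemma holds for small $\Lambda$. If it fails, then for a first value of $\Lambda$ we have $W_\Lambda\ge0$, with a unit null vector $v$ at a point where $G<2\Lambda$. Complete $v$ to an orthonormal basis $v,e$. Write $p=sv+qe$, $\kappa=q/(2\Lambda)$, $w=1-\kappa^2$, and let $a=A(v,v)$, $b=A(v,e)$, $B=A(e,e)$. Then $a=\Lambda(1+\kappa^2)$ and $b=-\kappa s/2$. By \eqref{eq:basic}, \eqref{eq:LA} and $(\nabla W_\Lambda)(v,v)=0$,
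\begin{align*}
 (LW_\Lambda)(v,v)&=2(a^2+b^2)+2(B-a-q^2)-2\chi(B^2+b^2-q^2),\\
 (\nabla_vW_\Lambda)(v,e)&=\kappa\bigl(B-2\Lambda+\tfrac12a-\tfrac12\chi s^2\bigr),\\
 W_\Lambda(e,e)&=B-\Lambda-\chi s^2 .
\end{align*}
Extend $v$ to a field $V$ with $\nabla_vV=-\kappa e$ and $\nabla_eV=0$ at the point. Then
\[
 0\le L(W_\Lambda(V,V))=2\Lambda^2w^2+\tfrac12(1-\chi)\kappa^2s^2-2\chi(B-2\Lambda w)^2 .
\]
Now $\chi>1$, and
\[
 B-2\Lambda w=\lambda-3\Lambda+G^2+\Lambda\kappa^2\ge\tfrac14-0.155\delta\ge0.1725 .
\]
It follows that $0.1725^2\le4\Lambda^3\le4\cdot0.1925^3$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:two} and Section \ref{sec:prelim}, we may assume that $\Om$ is strictly horoconvex and $\delta\le\frac12$. Put $\Lambda=0.385\,\delta$. By Lemma \ref{lem:eig} it suffices to show $A\ge\Lambda g$.

Where $G\le2\Lambda$ this follows from Lemma \ref{lem:cap}. Where $G\ge2\Lambda$, Proposition \ref{prop:W} gives $A\ge\min\{G,\alpha\}g$, so we need $\alpha\ge\Lambda$. If $(G-\frac34)^2\ge\frac12-\delta$, then $\alpha\ge G/2\ge\Lambda$. Otherwise $\delta<\frac32G-G^2-\frac1{16}$, and
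\[
 \gamma-\tfrac23\delta>2G^2-\tfrac12G+\tfrac1{24}>0 .
\]
Since $P\ge\delta$, \eqref{eq:alpha} then gives $\alpha\ge\frac25\delta\ge\Lambda$. Optimality was shown in Section \ref{sec:two}.
\end{proof}

\section{Higher dimensions and large diameter}\label{sec:large}

Now let $n\ge3$ and $D\ge1$. Constants $c,C$ depend only on $n$. We use the following results of Zhang and Zhou \cite[Theorem 1.3, Corollary 1.4 and their proofs; see Section 2.3]{ZZ}. On a horoconvex domain $A>0$. On a strictly horoconvex domain,
\[
 G^2\det\bigl(A^{-1}|_\Pi\bigr)<1\qquad\text{for every two-plane }\Pi\perp p .
\]
By approximation the non-strict inequality holds on every horoconvex domain.

Let $\Sigma$ be the inverse of the quadratic form $A^{-1}|_{p^\perp}$, that is, the Schur complement of $A(\nu,\nu)$ in $A$. The product of its two least eigenvalues is at least $G^2$. Also $A(v,v)\ge\Sigma(v^\top,v^\top)$, where $v^\top$ is the projection of $v$ to $p^\perp$. Hence
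\begin{equation}\label{eq:ZZ}
 \Sigma\ge\frac{G^2}{\lambda+G^2}\,g,\qquad
 A(v,v)+A(v',v')\ge2|v\wedge v'\wedge p|\quad\text{for all }v,v'.
\end{equation}

If $b$ is a Busemann function, then $(e^b)''=e^b$ along geodesics. So whenever $\overline\Om$ contains a segment of length $2l$, the domain contains the ball of radius $\log\cosh l$ about its midpoint. In particular $\lambda\le C$.

\begin{lemma}\label{lem:bdry}
There is $d_0=d_0(n)>0$ such that $A\ge cg$ and $G\ge n$ wherever $d=\dist(\cdot,\partial\Om)\le d_0$.
\end{lemma}

\begin{proof}
Interior estimates give $G\le C/d$ for $d\le1$. Since $|\nabla G|\le\lambda+G^2$ and $G\to\infty$ at $\partial\Om$, we also have $G\ge c/d$ for small $d$.

We claim that $A(\nu,\nu)\ge cG^2$ for small $d$. If not, rescale by $1/d$ about a sequence of bad points. Each such point is the vertex of a cone in $\Om$ of fixed aperture and height, by convexity and the remark before the lemma. The Harnack inequality yields a limit $e^{-u}$ that is positive and harmonic on a convex subset of $\mathbb R^n$ containing arbitrarily large balls. The limit $u$ is convex, and for some direction $v$ we have $u_{vv}(0)=0$ and $u_v(0)\ne0$. Locally $Lu_{vv}=2|\nabla u_v|^2\le C'u_{vv}$. By the strong maximum principle $u_{vv}\equiv0$, so $u_v$ is a nonzero constant. This contradicts the gradient estimate on large balls.

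The claim gives $|A\nu|\le CA(\nu,\nu)$. Completing the square in the $\nu$-component and using the lower bound for $\Sigma$ in \eqref{eq:ZZ}, we obtain $A\ge cg$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $u$ satisfy $\Delta u=\lambda+G^2$ and the second inequality in \eqref{eq:ZZ} on a convex open set $U\subset\HH^n$. If $u\to\infty$ at both ends of every maximal geodesic in $U$, then $A>0$.
\end{lemma}

\begin{proof}
Suppose that $A(v,v)=0$ at a point, with $|v|=1$. Let $K$ be the translation field whose axis is tangent to $v$ there. In the coordinates of Section \ref{sec:two}, let $R_{ij}=z_i\partial_{z_j}-z_j\partial_{z_i}$ be the rotations about the axis, and put
\[
 \cH=K^2u+\frac1{n-2}\sum_{i<j}R_{ij}^2u .
\]
At a given point rotate so that $z=(\sinh r,0,\dots,0)$, and use the orthonormal frame $e_0=K/N$, $e_1=\partial_r$, $e_j=\partial_{z_j}$. Then $\cH$ is the average over $2\le j\le m$ of
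\[
 \cH_j=N^2A_{00}+\sinh^2r\,A_{jj}-2N\sinh r\,p_1 .
\]
This is the value at $(Ne_0,\sinh r\,e_j)$ of the quadratic form
\[
 A(v,v)+A(v',v')-2(e^0\wedge e^j\wedge e^1)(v,v',p),
\]
which is nonnegative by \eqref{eq:ZZ}. The two partial gradients of the form at that pair are
\begin{align*}
 2\nabla Ku&=2NAe_0-2\sinh r\,(p_1e_0-p_0e_1),\\
 2\nabla R_{1j}u&=2\sinh r\,Ae_j-2N(p_1e_j-p_je_1).
\end{align*}
Both are therefore $O(\sqrt\cH)$, locally uniformly. In particular $q:=|(p_1,\dots,p_m)|=O(\sqrt\cH+r)$.

If $j,l\ge2$ are distinct, then $|\nabla R_{jl}u|^2=p_j^2+p_l^2$, and \eqref{eq:ZZ} gives
\[
 \cH_l\ge2N\sinh r\Bigl(\sqrt{p_1^2+p_j^2}-p_1\Bigr)\ge\frac{rp_j^2}q .
\]
Treating $r\ge\sqrt\cH$ and $r\le\sqrt\cH$ separately, we get $p_j^2=O(\cH)$. Thus
\[
 L\cH=2|\nabla Ku|^2+\frac2{n-2}\sum_{i<j}|\nabla R_{ij}u|^2=O(\cH).
\]
As $\cH\ge0$ vanishes at a point, it vanishes identically, and $Ku$ is constant. Then $u$ is affine along the axis, contrary to the hypothesis.
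\end{proof}

Let $R=D/2$ and $\rho=m/2$. Let $o$ be the midpoint of a diameter, and from now on let $r=\dist(o,\cdot)$. The remark before Lemma \ref{lem:bdry} and the hyperbolic median formula give
\begin{equation}\label{eq:balls}
 B_{R-1}(o)\subset\Om\subset B_{R+2}(o);
\end{equation}
compare \cite{BM}. By \eqref{eq:radial}, it follows that $\delta R^2\to\pi^2$ as $R\to\infty$.

\begin{lemma}\label{lem:radial}
Let $R$ be large. Where $r\ge C$ and $d\ge d_0$, we have $u_r\ge\rho/2$, $G=u_r+O(e^{-r})$ and
\begin{equation}\label{eq:asym}
 A=u_r(g-dr^2)+\bigl(\delta+(u_r-\rho)^2\bigr)dr^2+O(e^{-r}).
\end{equation}
For $C\le r\le\sqrt R$, the ratio $\psi_1/\psi_1(o)$ is comparable to $re^{-\rho r}$. For $C\le r\le3\log R$, we have $u_r\le\rho-c/r$.
\end{lemma}

\begin{proof}
For $x\in\partial\Om$, let $x^*$ be the point at distance $R$ from $x$ on the inward normal. The supporting horoball at $x$ contains $B_{R-1}(o)$, and $\dist(x,o)\le R+2$. In the half-space model with $x=(0,1)$ and $x^*=(0,e^R)$, these two facts give $\dist(x^*,o)\le C_0$.

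Apply the moving plane method \cite{KP} to the hyperplanes orthogonal to a ray from $o$. The reflected cap stays in $\Om$ until the hyperplane $\Pi$ meets $\partial\Om$ orthogonally, or the reflected boundary becomes tangent to $\partial\Om$. In the first case some $x^*$ lies on $\Pi$. In the second, two such points are mirror images in $\Pi$. Either way $\dist(o,\Pi)\le C_0$.

The maximum principle on the cap now shows that $u$ increases across every hyperplane at distance greater than $C_0$ from $o$. That is, $\langle p,e\rangle>0$ for every unit $e$ with $\langle e,\partial_r\rangle>\sinh C_0/\sinh r$. Hence the part of $p$ tangent to the spheres about $o$ has length at most $Ce^{-r}u_r$ for $r\ge C$.

Let $Y$ generate a unit-speed rotation about $o$. Then $|Y\psi_1|\le C\psi_1$ where $r\ge C$ and $d\ge d_0/2$. Since $Y\psi_1$ solves the eigenvalue equation, $|\nabla Yu|\le C$ where $d\ge d_0$. For a unit $e\perp\partial_r$, choose $Y$ to rotate the plane of $\partial_r$ and $e$. Then
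\[
 \nabla Yu=\sinh r\,Ae+\cosh r\,(\langle p,e\rangle\partial_r-u_re).
\]
So $Ae=u_re+O(e^{-r})$, and \eqref{eq:asym} follows from $\tr A=\lambda+G^2$.

The bound on $Yu$ also shows that $\psi_1$ is comparable to its spherical mean for $C\le r\le\sqrt R$. That mean is $\psi_1(o)$ times the spherical mean of $e^{-\rho b}\cos(\sqrt\delta\,b)$, where $b$ is a Busemann function with $b(o)=0$. Here $|\sqrt\delta\,b|\le\sqrt{\delta R}\to0$, and the mean of $e^{-\rho b}$ is comparable to $(1+r)e^{-\rho r}$. This proves the second assertion. Convexity of $u$ then gives $u_r\ge\rho/2$ for $r\ge C$.

Along a ray from $o$, the function $F=e^{\rho r}\psi_1/\psi_1(o)$ is comparable to $r$. By \eqref{eq:asym}, it satisfies $F''=(-\delta+O(e^{-r}))F$. Hence $F'(s)\le F'(r)+Cre^{-r}$ for $r\le s\le\sqrt R$. Fix a constant $C_1$ with $F(C_1r)-F(r)\ge r$. For $C\le r\le3\log R$ it follows that $F'(r)\ge c$, so $u_r-\rho=-F'/F\le-c/r$.
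\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take domains $\Om_i$ with $R_i\to\infty$, and points $x_i\in\Om_i$. Let $\omega_i$ be the least eigenvalue of $A(x_i)$. We show that $\liminf\omega_i/\delta_i\ge1$. By Lemma \ref{lem:bdry} we may assume $d(x_i)\ge d_0$.

If $r(x_i)\to\infty$, then \eqref{eq:asym} gives
\[
 \omega_i\ge\min\bigl\{\rho/2,\;\delta_i+(u_r-\rho)^2\bigr\}-Ce^{-r}.
\]
The error is $o(\delta_i)$ when $r\ge3\log R_i$. Otherwise it is dominated by $(u_r-\rho)^2\ge c/r^2$.

If $r(x_i)$ stays bounded, normalize by $\psi_1(o)=1$ and pass to a limit on $\HH^n$. The limit tends to zero at infinity by Lemma \ref{lem:radial}. Lemma \ref{lem:strict} then gives $\liminf\omega_i>0$. This proves the lower bound.

Conversely, follow a ray from $o$. We have $u_r<\rho$ at $r=3\log R$, and $u_r>\rho$ at the first point where $d=d_0$. At an intermediate point $u_r=\rho$, and there $A(\partial_r,\partial_r)=\delta+O(R^{-3})$. Hence $\mathfrak h(\Om)/\delta\to1$, that is, $D^2\mathfrak h(\Om)\to4\pi^2$.

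Together with Theorem \ref{thm:two}, this leaves a bounded range $1\le D\le D_1(n)$. Suppose that $\omega_i\to0$ in this range. By Lemma \ref{lem:bdry}, $d(x_i)\ge d_0$ for large $i$. After isometries, a subsequence of the domains converges to a bounded convex domain $U$. Normalize by $\max\psi_1=1$. A barrier on each supporting horosphere gives $\psi_1\le Cd$. So the eigenfunctions converge, locally smoothly, to a positive solution on $U$ that vanishes on $\partial U$. Its Hessian $A$ is degenerate at the limit of the $x_i$, contrary to Lemma \ref{lem:strict}.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.
\bibitem{BM} A. A. Borisenko and V. Miquel, \emph{Total curvatures of convex hypersurfaces in hyperbolic space}, Illinois J. Math. \textbf{43} (1999), 61--78.
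\bibitem{BS} K. J. B\"or\"oczky and \'A. Sagmeister, \emph{The isodiametric problem on the sphere and in the hyperbolic space}, Acta Math. Hungar. \textbf{160} (2020), 13--32.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. \textbf{22} (1976), 366--389.
\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. \textbf{52} (1985), 431--456.
\bibitem{Calabi} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.
\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.
\bibitem{DENW} X. Dai, J. M. Ennis, X. H. Nguyen and G. Wei, \emph{Log-concavity and level-set horoconvexity of the first eigenfunction on horoconvex domains in the hyperbolic plane}, arXiv:2607.27120.
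\bibitem{KP} S. Kumaresan and J. Prajapat, \emph{Analogue of Gidas--Ni--Nirenberg result in hyperbolic space and sphere}, Rend. Istit. Mat. Univ. Trieste \textbf{30} (1998), 107--112.
\bibitem{LW} Y. I. Lee and A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. \textbf{15} (1987), 95--97.
\bibitem{SWW} S. Seto, L. Wang and G. Wei, \emph{Sharp fundamental gap estimate on convex domains of sphere}, J. Differential Geom. \textbf{112} (2019), 347--389.
\bibitem{Shih} Y. Shih, \emph{A counterexample to the convexity property of the first eigenfunction on a convex domain of negative curvature}, Comm. Partial Differential Equations \textbf{14} (1989), 867--876.
\bibitem{WX} G. Wei and L. Xiao, \emph{Super log-concavity of the first eigenfunctions for horo-convex domains in hyperbolic space}, arXiv:2510.13072.
\bibitem{ZZ} W. Zhang and Q. Zhou, \emph{Log-concavity and level set curvature estimates for the first Dirichlet eigenfunction in hyperbolic space}, arXiv:2611.07907.
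\end{thebibliography}
\end{document}
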